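\documentclass[10pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\bT}{\mathbb T}
\newcommand{\U}{\mathrm U}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Stability of K\"ahler structures under gradient flows of the torsion}
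\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study two negative gradient flows of the torsion energy of almost Hermitian structures on a compact manifold. In the first, the metric and the almost complex structure both vary freely. In the second, which is the anti-complexified Ricci flow, a symplectic form is held fixed. Neither flow is parabolic modulo diffeomorphisms. We prove that every compact K\"ahler manifold is dynamically stable under both: from nearby initial data there is a unique solution, it exists for all time, and it converges smoothly to a K\"ahler structure. We make no assumption on the curvature, and the complex structure may have obstructed deformations. We also prove that a compatible almost K\"ahler metric with $J$-invariant Ricci tensor is K\"ahler if it is close to a K\"ahler metric.
\end{abstract}

\section{Introduction}\label{sec:intro}

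An almost Hermitian structure, or $\U(m)$-structure, on a manifold $M^{2m}$ is a pair $\xi=(J,\omega)$, where $J$ is an almost complex structure and $\omega$ is a $2$-form such that $g=\omega(\cdot,J\cdot)$ is a Riemannian metric. Its intrinsic torsion $T=\frac12(\nabla^gJ)J$ vanishes precisely when $\xi$ is K\"ahler. A direct way to look for K\"ahler structures is therefore to decrease the size of $T$ by steepest descent. The first test of such a method is whether it succeeds when one starts close to a solution. Throughout, $M$ is compact, connected and without boundary, and $m\ge2$.

\begin{definition}
The \emph{torsion energy} of $\xi$ is
\begin{equation}\label{eq:energy}
E(\xi)=\frac12\int_M|T|_g^2\,\vol_g .
\end{equation}
We write $\cS_1$ for the space of all smooth almost Hermitian structures on $M$. Given a symplectic form $\omega_0$, we write $\cS_2\subset\cS_1$ for the space of those with $\omega=\omega_0$.
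\end{definition}

\noindent
Any $\U(m)$-invariant inner product on $\mathfrak{gl}(2m,\mathbb R)/\mathfrak u(m)$ defines an $L^2$-metric on $\cS_1$, and by restriction on $\cS_2$. We fix one; the choice plays no role in our results.

\begin{definition}[The gradient flows]
For $i=1,2$, the negative gradient flow of $E$ on $\cS_i$ is
\begin{equation}\label{eq:GF}
\frac{\partial\xi}{\partial t}=-\grad\big(E|_{\cS_i}\big)(\xi),\qquad \xi(0)=\xi_{\mathrm{in}}\in\cS_i. \tag{GF$_i$}
\end{equation}
\end{definition}

\noindent
The flow (GF$_1$) is the unrestricted gradient flow of $\U(m)$-structures considered by Fadel, Fowdar, Loubeau, Moreno and S\'a Earp \cite{FFLMS}. Its stationary points are the K\"ahler structures \cite{FL}. Short-time existence for the analogous flows of $\mathrm{SU}(m)$-, $\mathrm G_2$- and $\mathrm{Spin}(7)$-structures is proved in \cite{FFLMS}. That paper leaves the case of $\U(m)$ open, and shows that no first order DeTurck gauge makes this flow strictly parabolic.

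On $\cS_2$, the functional $E$ is a multiple of the squared $L^2$-norm of the Nijenhuis tensor. By Blair and Ianu\c{s} \cite{BI}, its critical points are the compatible metrics with $J$-invariant Ricci tensor. Up to a rescaling of time, (GF$_2$) is the \emph{anti-complexified Ricci flow}
\[
\frac{\partial g}{\partial t}=-\Ric+\Ric(J\cdot,J\cdot).
\]
It was introduced by L\^e and Wang \cite{LW}, who proved short-time existence.

\medskip
\noindent
Call a K\"ahler structure $\xi_0$ \emph{unobstructed in $\cS_i$} if every tangent vector to $\cS_i$ at $\xi_0$ which solves the linearisation of $T=0$ is tangent to a smooth curve of K\"ahler structures in $\cS_i$. Our main theorem is the following.

\medskip
\noindent
\textbf{Theorem \ref{thm:main}.} \emph{Let $\xi_0\in\cS_i$ be a K\"ahler structure on $M^{2m}$, where $i\in\{1,2\}$, and put $k=2m+6$. There are $\varepsilon,\beta,C>0$ such that, whenever $\xi_{\mathrm{in}}\in\cS_i$ and $\|\xi_{\mathrm{in}}-\xi_0\|_{H^{k+1}}<\varepsilon$, the following hold.}
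\begin{enumerate}
\item \emph{The flow \eqref{eq:GF} has a unique smooth solution, defined for all $t\ge0$, and $\|\xi(t)-\xi_0\|_{H^k}\le C\|\xi_{\mathrm{in}}-\xi_0\|_{H^{k+1}}^\beta$.}
\item \emph{There is a K\"ahler structure $\xi_\infty\in\cS_i$ with $\|\xi(t)-\xi_\infty\|_{C^j}=O(t^{-\beta})$ for every $j$.}
\item \emph{If $\xi_0$ is unobstructed in $\cS_i$, the convergence is exponential in every $C^j$.}
\end{enumerate}

\noindent
In \S\ref{sec:cons} we deduce that small energy suffices for convergence when the geometry is bounded. We also deduce that a metric in $\cS_2$ with $J$-invariant Ricci tensor is K\"ahler if it is close to a K\"ahler metric in $\cS_2$. Whether this holds without the closeness assumption was asked in \cite{BI}, and Davidov and Mu\v{s}karov \cite{DM} gave compact counterexamples in dimension six.

\medskip
\noindent
Stability theorems are known for several related flows. These include the Dirichlet flow of $\mathrm G_2$-structures \cite{WW}, the spinor flow \cite{Sch}, the Hermitian and almost Hermitian curvature flows \cite{ST,Sm}, and the Type IIA flow \cite{FPPZ}. In each of these theorems the background metric is Einstein and the stationary points form a finite-dimensional set modulo diffeomorphisms. The harmonic flow of almost complex structures \cite{HL} is parabolic, but it keeps the metric fixed. We know of no earlier unconditional convergence theorem for (GF$_1$) or (GF$_2$) near an arbitrary K\"ahler structure.

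Two features separate our problem from these. First, K\"ahler potentials give an infinite-dimensional family of stationary points modulo diffeomorphisms. The Hessian of $E$ is therefore not Fredholm on a slice, and the \L ojasiewicz--Simon theorem \cite{Si} does not apply. Second, deformation spaces of K\"ahler manifolds can be very singular \cite{Va,BP}. Hence one can expect only polynomial decay, and the torsion need not be integrable in time.

We deal with both by treating a change of potential as an approximate symmetry: it alters the torsion by an amount proportional to the torsion. This yields an identity for the gradient of $E$ whose error is \emph{quadratic} in $T$. With this identity the gradient satisfies a strictly parabolic equation, although the structure itself does not. Restoring parabolicity by an integrability condition is an idea of Hamilton \cite{Ha}. The same approximate symmetry reduces the \L ojasiewicz inequality to a statement about an analytic map on a finite-dimensional space. We prove that statement by resolution of singularities, in the spirit of Feehan \cite{Fe}. The passage from such an inequality to convergence follows \L ojasiewicz and Simon \cite{Si}.

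\medskip
\noindent
In \S\ref{sec:prelim} we write the flows in a chart centred at $\xi_0$. In \S\ref{sec:symbols} we compute the symbols and derive the identities for the gradient. The \L ojasiewicz inequality is proved in \S\ref{sec:loj}, and the main theorem in \S\ref{sec:conv}. The consequences are collected in \S\ref{sec:cons}.

\medskip
\noindent
From now on $\xi_0=(J_0,\omega_0)$ is a fixed K\"ahler structure and $\nabla$ is its Levi-Civita connection. We put $\Delta=\nabla^*\nabla$, $\Lambda=(1+\Delta)^{1/2}$ and $\|h\|_s=\|\Lambda^sh\|_{L^2}$, and we keep $k=2m+6$. The notation $A\lesssim B$ means $A\le CB$ with $C$ depending only on $\xi_0$ and the choices above. Constants $C_s$ may also depend on a Sobolev index $s$, but constants $c$ and $C_0$ never do.

\section{Preliminaries on almost Hermitian structures}\label{sec:prelim}

\subsection{The torsion}

Let $N$ be the Nijenhuis tensor of $J$, regarded as a section of $\Lambda^{0,2}\otimes T^{1,0}M$. The torsion $T$ and the pair $(N,d\omega)$ determine each other by pointwise linear maps which depend naturally on $\xi$ \cite{GH}. We identify an element of the torsion bundle with the corresponding pair $(N,\Omega)$, where $\Omega$ is a real $3$-form. The component $\Omega^{0,3}$ is a linear function of $N$.

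The torsion satisfies two Bianchi-type identities,
\begin{equation}\label{eq:bianchi0}
d(d\omega)=0,\qquad [J,N]=0.
\end{equation}
The second is the Jacobi identity $[J,[J,J]]=0$ for the Fr\"olicher--Nijenhuis bracket. As an operator on $N$, its principal part is a non-zero multiple of $\bar\partial N$.

\subsection{A chart}

Let $J$ be an almost complex structure near $J_0$ and $\omega$ a $2$-form near $\omega_0$, not necessarily compatible. Let $h$ be the symmetric part of $\omega(\cdot,J\cdot)$, write $\omega=h(A\cdot,\cdot)$, and put
\[
\cR(J,\omega)=A(-A^2)^{-1/2}.
\]
This almost complex structure is compatible with $\omega$ and depends analytically on $(J,\omega)$. It equals $J$ when $\omega$ is $J$-invariant.

Let $\mathfrak p$ be the bundle of symmetric endomorphisms which anticommute with $J_0$, and put $V_1=\mathfrak p\oplus\Lambda^2$ and $V_2=\mathfrak p$. For small $a=(\mu,\eta)\in V_1$ define
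\begin{equation}\label{eq:chart}
\xi(a)=\big(\cR(J_0e^\mu,\omega_0+\eta),\ \omega_0+\eta\big).
\end{equation}
The derivative of this map at $a=0$ is injective, and both sides have fibre dimension $3m^2$. So \eqref{eq:chart} is a fibrewise analytic chart, and it identifies a neighbourhood of $\xi_0$ in $\cS_i$ with the small sections of $V_i$.

Since $\xi_0$ is parallel, every natural pointwise construction from $\xi(a)$ is given by an analytic $\U(m)$-equivariant function of $a$. We write $f(a)$ for any such function, and $f_0(a)$ for one which vanishes at $a=0$. We write $A*B$ for a multilinear expression with coefficients $f(a)$. Thus $\nabla(f(a))=f(a)\nabla a$.

Choose, equivariantly and analytically in $a$, an isomorphism $\gamma(a):(TM,\xi_0)\to(TM,\xi(a))$ with $\gamma(0)=1$, and put
\[
\tau(a)=(\det\gamma)^{-1/2}\,\gamma^*T_{\xi(a)}.
\]
This is a section of the torsion bundle $\bT_1$ of $\xi_0$. For $a\in\Gamma(V_2)$ it lies in the subbundle $\bT_2=\{\Omega=0\}$. The torsion is linear in $\nabla\xi$, so
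\begin{equation}\label{eq:tau}
\tau(a)=Q(a)\nabla a,\qquad E=\tfrac12\|\tau(a)\|_0^2
\end{equation}
for an analytic function $Q$. Let $P=Q(0)\nabla$. On a variation $(\dot J,\dot\omega)$ of $\xi_0$, the operator $P$ gives the pair $(\bar\partial\dot J,d\dot\omega)$, up to a non-zero constant in the first entry. The identities \eqref{eq:bianchi0} become
\begin{equation}\label{eq:bianchi}
B\tau+f_0(a)\nabla\tau+\nabla a*\tau=0,
\end{equation}
where $B$ is a first order operator with symbol $(N,\Omega)\mapsto(\zeta^{0,1}\wedge N,\ \zeta\wedge\Omega)$ at a covector $\zeta$.

\subsection{The flows in the chart}

Fix $i\in\{1,2\}$. Give $V_i$ the inner product which induces the $L^2$-metric of $\cS_i$ at $\xi_0$. At $\xi(a)$ the $L^2$-metric is then $\langle G(a)\cdot,\cdot\rangle_{L^2}$, where $G(a)$ is positive and $G(0)=1$. The flow \eqref{eq:GF} becomes
\begin{equation}\label{eq:flow}
\partial_ta=-W(a),\qquad W(a)=G(a)^{-1}(D\tau_a)^*\tau(a).
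\end{equation}
By \eqref{eq:tau},
\begin{align}
G(a)W&=P^*\tau+f_0(a)\nabla\tau+\nabla a*\tau,\label{eq:Wtau}\\
W&=P^*Pa+f_0(a)\nabla^2a+\nabla a*\nabla a.\label{eq:Wa}
\end{align}

\section{Principal symbols and approximate symmetries}\label{sec:symbols}

\subsection{Changing the potential}

For a function $u$ put $d^c_Ju=-du\circ J$. The $J$-anti-invariant part of $dd^c_Ju$ is bilinear in $N$ and $du$. For small $u$ define
\begin{equation}\label{eq:xiu}
\xi^u=\big(\cR(J,\omega+dd^c_Ju),\ \omega+dd^c_Ju\big),\qquad \kappa_\xi(u)=\frac{d}{ds}\Big|_{s=0}\xi^{su}.
\end{equation}
Since $\cR(J,\omega')=J$ for $J$-invariant $\omega'$, the variation $\kappa_\xi(u)$ has
\begin{equation}\label{eq:kappa}
\dot\omega=dd^c_Ju,\qquad \dot J=\tau*\nabla u .
\end{equation}

We now define two operators $K^1_a,K^2_a$ with values in $\Gamma(V_i)$, of orders $d_1,d_2$. Here $\xi=\xi(a)$, and variations of $\xi$ are read in the chart.
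\begin{itemize}
\item For $i=1$, let $K^1_aX=\cL_X\xi$ and $K^2_au=\kappa_\xi(u)$. Then $d_1=1$ and $d_2=2$.
\item For $i=2$, define vector fields by $X_u\lrcorner\,\omega_0=du$ and $Y_u\lrcorner\,\omega_0=d^c_Ju$. Let $K^1_au=\cL_{X_u}\xi$ and $K^2_au=\kappa_\xi(u)-\cL_{Y_u}\xi$. Both variations have $\dot\omega=0$, and $d_1=d_2=2$.
\end{itemize}
In all cases $K^j_az=f(a)\nabla^{d_j}z+\nabla a*\nabla^{d_j-1}z$. We abbreviate $K^j=K^j_0$.

\subsection{Failure of parabolicity}

\begin{lemma}\label{lem:symbol}
Consider $P:\Gamma(V_i)\to\Gamma(\bT_i)$, and let $\zeta\ne0$ be a real covector. Then
\begin{enumerate}
\item $\ker\sigma_\zeta(P)=\im\sigma_\zeta(K^1)+\im\sigma_\zeta(K^2)$;
\item every element of $\bT_i$ annihilated by $\sigma_\zeta(B)$ lies in $\im\sigma_\zeta(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We ignore non-zero constants in the symbols. The symbol of $X\mapsto\cL_X\xi_0$ has $\dot J=\zeta^{0,1}\otimes X^{1,0}$ and $\dot\omega=\zeta\wedge(X\lrcorner\,\omega_0)$. The symbol of $\kappa_{\xi_0}$ has $\dot J=0$ and $\dot\omega=u\,\zeta\wedge J_0\zeta$. Both lie in the kernel of $\sigma_\zeta(P)$.

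(1) Let $i=1$, and suppose that $\zeta^{0,1}\wedge\dot J=0$ and $\zeta\wedge\dot\omega=0$. The first equation gives $\dot J=\zeta^{0,1}\otimes X^{1,0}$ for some $X$. After subtracting the symbol of $\cL_X\xi_0$ we may assume $\dot J=0$. Then $\dot\omega$ is a real $(1,1)$-form divisible by $\zeta$, so it is a multiple of $\zeta\wedge J_0\zeta$.

For $i=2$ we must also have $\dot\omega=0$. This forces $X\lrcorner\,\omega_0$ to lie in the span of $\zeta$ and $J_0\zeta$. The resulting variations are the symbols of $K^1$ and $K^2$.

(2) Let $i=1$, and suppose that $\zeta^{0,1}\wedge N=0$ and $\zeta\wedge\Omega=0$. Then $N=\zeta^{0,1}\wedge\dot J$ for some $\dot J$, and every $\dot J$ occurs in some variation of $\xi_0$. After subtracting an element of $\im\sigma_\zeta(P)$ we may assume $N=0$, and hence $\Omega^{0,3}=0$. Write $\Omega=\zeta\wedge\eta$ with $\eta$ real. Then $\zeta^{0,1}\wedge\eta^{0,2}=0$, so $\eta^{0,2}=\zeta^{0,1}\wedge\theta$ for a $(0,1)$-form $\theta$. The form $\dot\omega=\eta-\zeta\wedge(\theta+\bar\theta)$ is real of type $(1,1)$, and the variation $(0,\dot\omega)$ maps to $(0,\Omega)$.

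For $i=2$ we have $\Omega=0$. The preimage just found therefore has $\dot\omega=\zeta\wedge(X\lrcorner\,\omega_0)$ for some $X$. Subtracting the symbol of $\cL_X\xi_0$ gives a preimage in $V_2$.
\end{proof}

\noindent
The image of $\sigma_\zeta(K^2)$ is the degeneracy of the flow which does not come from diffeomorphisms. By part (1), the self-adjoint second order pseudodifferential operator
\begin{equation}\label{eq:L}
L=P^*P+\sum_{j=1}^2K^j\Lambda^{2-2d_j}(K^j)^*
\end{equation}
has positive definite principal symbol. By part (2), the operator $(P^*,B)$ on $\bT_i$ has injective symbol. Conjugation by $\Lambda^s$ does not change principal symbols. So there are $c,C_0>0$, independent of $s\ge1$, such that
\begin{align}
\langle Lh,h\rangle_{s-1}&\ge c\|h\|_s^2-C_s\|h\|_0^2,\label{eq:garding}\\
\|\tau\|_s&\le C_0\big(\|P^*\tau\|_{s-1}+\|B\tau\|_{s-1}\big)+C_s\|\tau\|_0.\label{eq:elliptic}
\end{align}

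\subsection{Identities for the gradient}

\begin{proposition}\label{prop:identities}
For every small $a\in\Gamma(V_i)$, the gradient $W=W(a)$ satisfies $(K^1_a)^*(GW)=0$ and
\begin{equation}\label{eq:identity}
(K^2_a)^*(GW)=\rho,\qquad \rho=\nabla(\tau*\nabla\tau)+\nabla^2(\tau*\tau)+\nabla(\nabla a*\tau*\tau),
\end{equation}
where the outer derivatives are followed by contractions.
\end{proposition}

\begin{proof}
Diffeomorphism invariance gives $dE(\cL_X\xi)=0$. This is the first identity, and it also shows that $dE(K^2_au)=dE(\kappa_\xi(u))$ in both cases.

Write $\tau=\ell(a)(N,d\omega)$, where $\ell(a)$ is a pointwise linear map. Along $\kappa_\xi(u)$ the form $d\omega$ is stationary. The variation of $N$ has the form $f(a)\nabla\dot J+\nabla a*\dot J$, and that of $\ell(a)$ has the form $f(a)\nabla^2u+\nabla a*\nabla u$. By \eqref{eq:kappa},
\[
D\tau_a(\kappa_\xi(u))=\nabla\tau*\nabla u+\tau*\nabla^2u+\nabla a*\tau*\nabla u .
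\]
Pair this with $\tau$ and integrate by parts to remove the derivatives from $u$.
\end{proof}

\section{A \L ojasiewicz inequality}\label{sec:loj}

This section is devoted to the following result.

\begin{theorem}\label{thm:loj}
There are $\delta_0>0$ and $\vartheta\in(0,1]$ such that every $a\in\Gamma(V_i)$ with $\|a\|_k\le\delta_0$ satisfies
\begin{equation}\label{eq:loj}
E(a)^{1-\vartheta/2}\lesssim\|W(a)\|_0 .
\end{equation}
If $\xi_0$ is unobstructed in $\cS_i$, one can take $\vartheta=1$.
\end{theorem}

\noindent
We shall construct a variation $v$ of $\xi(a)$, tangent to $\cS_i$, such that
\begin{equation}\label{eq:goal}
dE(v)\ge E,\qquad \|v\|_0\lesssim E^{\vartheta/2}.
\end{equation}
This implies \eqref{eq:loj}. It does not depend on the inner product on $V_1$, so in this section we use the standard one on $\mathfrak p\oplus\Lambda^2$.

In both cases we work in the chart $V_1$. Let $\cV=\Gamma(V_1)$ if $i=1$, and let $\cV=\{(\mu,\eta):\eta\text{ exact}\}$ if $i=2$. Near $\xi_0$, this linear space is preserved by diffeomorphisms close to the identity and by $\xi\mapsto\xi^u$. Superscripts denote Sobolev completions. We put $r=m+3$, so that $H^r\subset C^2$ and $H^k\subset C^{r+2}$.

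\subsection{A finite-dimensional family}

The following reduction is modelled on Kuranishi's \cite{Ku}. Put
\[
K(X,u)=\cL_X\xi_0+\kappa_{\xi_0}(u)\in\cV.
\]
By the formulas in the proof of Lemma \ref{lem:symbol}, the operator $(X,u)\mapsto K(\Lambda^{-1}X,\Lambda^{-2}u)$ has order zero and injective symbol, and the image of this symbol is $\ker\sigma_\zeta(P)$. Hence there is an $L^2$-orthogonal splitting
\[
\cV=\im K\oplus\cH\oplus\mathcal N,\qquad \cH=\cV\cap\ker K^*\cap\ker P .
\]
The space $\cH$ is finite-dimensional and consists of smooth sections, and
\begin{equation}\label{eq:coercive}
\|\nu\|_1\lesssim\|P\nu\|_0\qquad(\nu\in\mathcal N).
\end{equation}
The orthogonal projections onto $\cV$ and $\im K$ are pseudodifferential operators of order zero. So is the projection $\Pi$ onto $\mathcal N$. By \eqref{eq:coercive}, the operator $\Pi P^*P\Pi+(1-\Pi)\Lambda^2(1-\Pi)$ is coercive on $H^1$, so it is elliptic and invertible. Therefore $\Pi P^*P:\mathcal N^{r+3}\to\mathcal N^{r+1}$ is an isomorphism.

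By the analytic implicit function theorem, for small $x\in\cH$ the equation $\Pi P^*\tau(a)=0$ has a unique small solution $a_x\in x+\mathcal N^{r+3}$. It is analytic in $x$, and $a_x=x+O(|x|^2)$. The map
\[
F(x)=\tau(a_x)\in H^{r+2}
\]
is analytic, vanishes at $0$, and satisfies
\begin{equation}\label{eq:orth}
\langle F(x),P\nu\rangle_0=0\qquad(\nu\in\mathcal N^1).
\end{equation}

\begin{lemma}\label{lem:euler}
There is $\vartheta\in(0,1]$ with the following property. For all small $x$ we have $\|F(x)\|_{r+2}\lesssim\|F(x)\|_0$, and there is $q\in\cH$ with
\begin{equation}\label{eq:euler}
|q|\lesssim\|F(x)\|_0^{\vartheta},\qquad \|DF_x(q)-F(x)\|_{r+2}\lesssim\|F(x)\|_0^{1+\vartheta}.
\end{equation}
If $F\equiv0$, one can take $\vartheta=1$.
\end{lemma}

\begin{proof}
If $F\equiv0$, take $q=0$. Otherwise we use the following form of Hironaka's theorem \cite[\S4]{BM}. For a non-zero real analytic function on a ball, there is a proper surjective analytic map $\pi$ from an analytic manifold onto the ball, such that the pull-back of the function is locally a monomial times a unit.

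Apply this to $\|F\|_0^2$. Near each point of the compact set $\pi^{-1}(0)$ there are coordinates $z$, centred at that point, in which $\|F\circ\pi\|_0$ is comparable to $|z^\alpha|$ for some multi-index $\alpha\ne0$. For each $\phi\in L^2$, the analytic function $\langle F\circ\pi,\phi\rangle_0$ is $O(|z^\alpha|)$, so it is divisible by $z^\alpha$. Hence the Taylor coefficient of $F\circ\pi$ at $z^{\alpha'}$ vanishes unless $\alpha'\ge\alpha$. It follows that
\[
F\circ\pi=z^\alpha\widetilde F(z),
\]
where $\widetilde F$ is analytic with values in $H^{r+2}$ and $\|\widetilde F\|_0$ is bounded below. This proves that the two norms of $F$ are comparable.

Let $x=\pi(z)$. Among the indices $j$ with $\alpha_j>0$, choose one for which $|z_j|$ is least. Then $|z_j|\le|z^\alpha|^{1/|\alpha|}$. Put $q=\alpha_j^{-1}z_j\,\partial\pi/\partial z_j$. We get
\[
DF_x(q)=\alpha_j^{-1}z_j\,\partial_j\big(z^\alpha\widetilde F\big)=F(x)+\alpha_j^{-1}z_jz^\alpha\,\partial_j\widetilde F,
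\]
which gives \eqref{eq:euler} with exponent $1/|\alpha|$. As $\pi$ is proper and surjective, finitely many such charts cover the preimage of a neighbourhood of $0$. Let $\vartheta$ be the least of their exponents.
\end{proof}

\subsection{A normal form}

For small $x\in\cH$ and $u\in H^{r+2}$, let $b(x,u)\in\cV^r$ be the chart coordinate of $\xi(a_x)^u$. The map $b$ is smooth, $b(x,0)=a_x$, and its derivative at the origin is $(x,u)\mapsto x+\kappa_{\xi_0}(u)$.

\begin{lemma}\label{lem:potential}
We have $\tau(b(x,u))=F(x)+\mathcal M(x,u)F(x)$, where $\mathcal M(x,u):H^1\to L^2$ is linear and $C^1$ in $x$. Its operator norm satisfies $\|\mathcal M\|\lesssim\|u\|_{r+2}$ and $\|\partial_x\mathcal M\|\lesssim1$.
\end{lemma}

\begin{proof}
Write $\xi(a_x)=(J,\omega)$ and $\xi(a_x)^u=(J',\omega')$. Then $d\omega'=d\omega$. The $J$-anti-invariant part $e$ of $\omega'$ is bilinear in $N(J)$ and $du$. Since $\cR(J,\omega'-e)=J$, the fundamental theorem of calculus gives $J'-J=S\,e$, where $S$ is a smooth pointwise function of $J$ and $\omega'$.

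The Nijenhuis tensor is bilinear in the structure and its covariant derivative. So $N(J')-N(J)$ is a sum of contractions of $J'\otimes\nabla(J'-J)$ and $(J'-J)\otimes\nabla J$. It is therefore a first order linear differential operator applied to $N(J)$. The coefficients are smooth functions of $a_x,\nabla a_x,\nabla^2a_x$ and $\nabla u,\nabla^2u,\nabla^3u$, and they vanish when $u=0$. Finally,
\[
\tau(b)=\ell(b)(N(J'),d\omega),\qquad F(x)=\ell(a_x)(N(J),d\omega),
\]
and $(N(J),d\omega)$ is a pointwise linear function of $F(x)$. The bounds follow because $H^{r+2}\subset C^3$ and $a_x$ is analytic in $x$ with values in $H^{r+3}$.
\end{proof}

\noindent
The next lemma is a version of Ebin's slice theorem \cite{Eb} which also accounts for potentials.

\begin{lemma}\label{lem:slice}
Let $a\in\cV$ have small $H^k$-norm. Then there are $X\in H^{r+1}$, $u\in H^{r+2}$, $x\in\cH$ and $\nu\in\mathcal N^r$, with norms $\lesssim\|a\|_r$, such that the diffeomorphism $\varphi_X=\exp X$ satisfies
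\[
\varphi_X^*\xi(a)=\xi\big(b(x,u)+\nu\big).
\]
\end{lemma}

\begin{proof}
Restrict $(X,-u)$ to a complement of the finite-dimensional space $\ker K$. Consider the map
\[
\Psi_a(X,u,x,\nu)=\xi^{-1}\big(\varphi_X^*\xi(a)\big)-b(x,u)-\nu\ \in\cV^r .
\]
Composition with a map of class $C^{r+2}$ is of class $C^2$ on $H^r$. So $\Psi_a$ is $C^1$ on a fixed ball, and $\Psi_a\to\Psi_0$ in $C^1$ as $a\to0$ in $C^{r+2}$. The derivative of $\Psi_0$ at the origin is $K(X,-u)-x-\nu$, which is an isomorphism onto $\cV^r$. Since $\Psi_a(0)=a$, the inverse function theorem gives a zero of $\Psi_a$ with the stated bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:loj}}

Apply Lemma \ref{lem:slice}, and write $b=b(x,u)$, $a'=b+\nu$ and $F=F(x)$. Then $E(a')=E(a)$. Put
\[
D=\|F+P\nu\|_0 .
\]
By \eqref{eq:orth} and \eqref{eq:coercive}, $D$ is comparable to $\|F\|_0+\|\nu\|_1$. Below, $o(D)$ denotes a section whose $L^2$-norm is at most $D$ times a constant that tends to zero with $\delta_0$.

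By \eqref{eq:tau},
\begin{equation}\label{eq:expand}
\tau(b+\nu)=\tau(b)+P\nu+\big(Q(b+\nu)-Q(0)\big)\nabla\nu+\big(Q(b+\nu)-Q(b)\big)\nabla b .
\end{equation}
Both $b$ and $\nu$ are small in $C^1$, so the last two terms are $o(D)$. Lemmas \ref{lem:euler} and \ref{lem:potential} give $\tau(b)=F+o(D)$. Thus
\begin{equation}\label{eq:tauD}
\tau(a')=F+P\nu+o(D).
\end{equation}

Take $q$ from Lemma \ref{lem:euler}, and let $v'\in\cV^r$ be the derivative at $s=0$ of the curve
\[
s\mapsto b(x+sq,u)+(1+s)\nu .
\]
We differentiate \eqref{eq:expand} along this curve. The first term contributes
\[
DF_x(q)+\mathcal M\,DF_x(q)+\big(\partial_x\mathcal M(q)\big)F=F+o(D),
\]
by \eqref{eq:euler}. The second term contributes $P\nu$. The derivatives of the last two have norm $\lesssim(\|b\|_{C^1}+\|\nu\|_{C^1}+|q|)\|\nu\|_1$, so they are $o(D)$. Hence
\[
D\tau_{a'}(v')=F+P\nu+o(D).
\]
Together with \eqref{eq:tauD}, this gives for small $\delta_0$
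\[
dE_{a'}(v')=\langle\tau(a'),D\tau_{a'}(v')\rangle_0\ge\tfrac12\|\tau(a')\|_0^2=E,\qquad \|v'\|_0\lesssim|q|+\|\nu\|_0\lesssim E^{\vartheta/2}.
\]

The map $\varphi_X$ is $C^2$-close to the identity. Pushing $v'$ forward by it gives a variation $v$ of $\xi(a)$ which satisfies \eqref{eq:goal}. If $i=1$, this proves \eqref{eq:loj}. If $i=2$, the component $\dot\omega$ of $v$ is exact, so $\dot\omega=d(Y\lrcorner\,\omega_0)$ for a vector field $Y$ with $\|Y\|_1\lesssim\|v\|_0$. The variation $v-\cL_Y\xi(a)$ is tangent to $\cS_2$. It still satisfies \eqref{eq:goal}, because $dE(\cL_Y\xi)=0$.

Finally, suppose that $\xi_0$ is unobstructed in $\cS_i$. We show that $F\equiv0$, so that $\vartheta=1$ is allowed. Every $h\in\cH$ is tangent to a smooth curve $a(s)\in\cV$ of K\"ahler structures. For $i=2$, one sees this by applying the hypothesis to $h-\cL_Y\xi_0\in\Gamma(V_2)$, for a suitable $Y$, and pulling back by the flow of $Y$. Linearising the equation $\Psi_{a(s)}=0$ shows that the coordinate $x(s)$ given by Lemma \ref{lem:slice} is $sh+o(s)$. By \eqref{eq:tauD}, $F(x(s))=0$. If $F$ were not identically zero, its lowest non-zero homogeneous term would therefore vanish at every $h$, which is absurd. \qed

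\section{Long-time existence and convergence}\label{sec:conv}

We return to the bundle $V_i$ and the inner product of \S\ref{sec:prelim}. The size of a small section $a$ will be measured by
\[
\mathbf n(a)=\big(\|a\|_k^2+\|W(a)\|_{k-1}^2\big)^{1/2}.
\]
By \eqref{eq:Wa}, $\mathbf n(a)\lesssim\|a\|_{k+1}$. Note that $H^{k-1}\subset C^3$.

\subsection{A priori estimates}

Call a linear operator $\cD$ \emph{small of order $d$}, for $d=1$ or $d=2$, if it has the respective form
\[
\cD h=f_0(a)\nabla h+\nabla a*h,\qquad\quad \cD h=f_0(a)\nabla^2h+\nabla a*\nabla h+\nabla^2a*h+\nabla a*\nabla a*h .
\]
Suppose that $\|a\|_k\le\delta$ with $\delta$ small. For integers $s\ge k$, the Leibniz rule and the Moser product and commutator estimates \cite[Ch.~13]{Ta} give
\begin{equation}\label{eq:small}
\|\cD h\|_{s-d}\le C_0\delta\|h\|_s+C_s\big(\|h\|_{s-1}+\|a\|_s\|h\|_{k-1}\big).
\end{equation}
The first constant is independent of $s$. Indeed, the only term with $s$ derivatives of $h$ is $f_0(a)\nabla^sh$, and $\|h\|_s^2=\|\nabla^sh\|_0^2+O(\|h\|_{s-1}^2)$.

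\begin{proposition}\label{prop:key}
If $\delta\le\delta_0$ is small enough and $\mathbf n(a)\le\delta$, then for all integers $s\ge k$,
\begin{equation}\label{eq:key}
\|DW_a(W)-LW\|_{s-2}\le C_0\delta\|W\|_s+C_s\|W\|_{s-1}+C_s(1+\|a\|_s)\big(\|W\|_{k-1}+E\big).
\end{equation}
\end{proposition}

\begin{proof}
We first estimate the torsion. By \eqref{eq:Wtau} and \eqref{eq:bianchi}, we have $P^*\tau=GW+\cD\tau$ and $B\tau=\cD'\tau$, with $\cD$ and $\cD'$ small of order one. Insert these in \eqref{eq:elliptic}, use \eqref{eq:small}, and interpolate $\|\tau\|_{s-1}$ between $\|\tau\|_s$ and $\|\tau\|_0$. For $\delta$ small, independently of $s$, this gives
\[
\|\tau\|_s\le C_s\big(\|W\|_{s-1}+\|\tau\|_0+\|a\|_s(\|W\|_{k-1}+\|\tau\|_{k-1})\big).
\]
Put $\theta=\|W\|_{k-1}+\|\tau\|_0$. The case $s=k$ and a further interpolation give $\|\tau\|_k\lesssim\theta$. Hence
\begin{equation}\label{eq:taus}
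\|\tau\|_s\le C_s\big(\|W\|_{s-1}+(1+\|a\|_s)\theta\big).
\end{equation}
We have $\theta\lesssim1$ and $\theta^2\lesssim\|W\|_{k-1}+E$. So the term $\rho$ in \eqref{eq:identity} satisfies
\begin{equation}\label{eq:rho}
\|\rho\|_{s-2}\le C_s\big(\theta\|\tau\|_s+\theta^2\|a\|_s\big)\le C_s\|W\|_{s-1}+C_s(1+\|a\|_s)\big(\|W\|_{k-1}+E\big).
\end{equation}

By \eqref{eq:Wa}, the operator $\cD_0=DW_a-P^*P$ is small of order two. The operator $\cD_j=(K^j_a)^*G-(K^j)^*$ is small of order $d_j$. Proposition \ref{prop:identities} and \eqref{eq:L} give
\begin{equation}\label{eq:difference}
DW_a(W)-LW=\cD_0W+\sum_{j=1}^2K^j\Lambda^{2-2d_j}\cD_jW-K^2\Lambda^{-2}\rho .
\end{equation}
The operator $K^j\Lambda^{2-2d_j}$ has order $2-d_j$. Its norm from $H^{s-d_j}$ to $H^{s-2}$ is bounded independently of $s$, modulo terms of lower order. Now apply \eqref{eq:small} and \eqref{eq:rho}.
\end{proof}

\noindent
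To construct solutions we add a viscosity term. For $0\le\epsilon\le1$ consider
\begin{equation}\label{eq:viscous}
\partial_ta=-W(a)-\epsilon\Delta a .
\end{equation}

\begin{lemma}\label{lem:energy}
If $\delta$ is small enough, every smooth solution of \eqref{eq:viscous} with $\mathbf n(a)\le\delta$ satisfies, for all integers $s\ge k$,
\begin{equation}\label{eq:Wenergy}
\frac{d}{dt}\|W\|_{s-1}^2+c\|W\|_s^2\le C_s(1+\|a\|_s)^2\big(\|W\|_{k-1}+E\big)^2+C_s\epsilon^2\|a\|_{s+1}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\mathcal C=\Delta(W(a))-DW_a(\Delta a)$. By \eqref{eq:Wa}, the fourth derivatives of $a$ cancel in $\mathcal C$, so $\|\mathcal C\|_{s-2}\le C_s\|a\|_{s+1}$. Along \eqref{eq:viscous},
\[
\partial_tW=-LW-\epsilon\Delta W-\big(DW_a(W)-LW\big)+\epsilon\,\mathcal C .
\]
Take the $H^{s-1}$ inner product with $W$. The term with $\Delta W$ is non-positive, and \eqref{eq:garding} applies to $LW$. The last two terms are bounded by their $H^{s-2}$-norms times $\|W\|_s$. Use \eqref{eq:key} with $C_0\delta\le c/4$, interpolate $\|W\|_{s-1}$, and apply Young's inequality.
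\end{proof}

\subsection{Existence and uniqueness}

\begin{proposition}\label{prop:local}
Let $\delta$ be small enough. There is $\delta_1\in(0,\delta/2)$ such that, for every smooth $a_{\mathrm{in}}$ with $\mathbf n(a_{\mathrm{in}})\le\delta_1$, the flow \eqref{eq:flow} has a smooth solution on $[0,1]$ with $a(0)=a_{\mathrm{in}}$ and $\mathbf n(a)\le\delta/2$. Two smooth solutions with $\mathbf n\le\delta$ and the same initial value coincide.
\end{proposition}

\begin{proof}
\emph{Existence.} For $\epsilon>0$, the principal symbol of $W(a)+\epsilon\Delta a$ is $G^{-1}Q_\zeta^*Q_\zeta+\epsilon|\zeta|^2$, where $Q_\zeta=Q(a)(\zeta\otimes\cdot\,)$. Its eigenvalues are positive. So \eqref{eq:viscous} is a Petrowski-parabolic quasilinear system. It has a smooth solution, which continues as long as $\|a\|_k\le\delta$ \cite[Ch.~15]{Ta}. This solution satisfies
\[
\frac{d}{dt}\|a\|_s^2\le2\|a\|_s\|W\|_s-2\epsilon\|a\|_{s+1}^2+2\epsilon\|a\|_s^2 .
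\]
Add this to \eqref{eq:Wenergy}. There is $\epsilon_s>0$ such that, for $\epsilon\le\epsilon_s$ and while $\mathbf n(a)\le\delta$,
\begin{equation}\label{eq:gronwall}
\frac{d}{dt}\big(\|a\|_s^2+\|W\|_{s-1}^2\big)\le C_s\|a\|_s^2+C_s(1+\|a\|_s)^2\big(\|W\|_{k-1}+E\big)^2 .
\end{equation}
For $s=k$, the right side is $\lesssim\mathbf n(a)^2$, since $E\lesssim\|a\|_k$. So if $\delta_1$ is small and $\epsilon\le\epsilon_k$, the solution exists on $[0,1]$ and satisfies $\mathbf n(a)\le\delta/2$. For each $s>k$, \eqref{eq:gronwall} then bounds $\|a\|_s$ on $[0,1]$ uniformly as $\epsilon\to0$. The equation bounds the time derivatives. By the Arzel\`a--Ascoli theorem, a subsequence converges smoothly to a solution of \eqref{eq:flow}.

\emph{Uniqueness.} Let $a$ and $a'$ be two solutions. Write $\bar a$, $\bar W$ and $\bar\tau$ for the differences of the corresponding quantities. Subtract the two copies of \eqref{eq:Wtau}, and the two copies of \eqref{eq:bianchi}. Then \eqref{eq:elliptic} with $s=2$, and the bound $\|\bar\tau\|_1\lesssim\|\bar a\|_2$, give
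\[
\|\bar\tau\|_2\lesssim\|\bar W\|_1+\|\bar a\|_2 .
\]
Next subtract the two copies of \eqref{eq:difference}. This gives $\partial_t\bar W=-L\bar W+Z$, where
\[
\|Z\|_0\le C_0\delta\|\bar W\|_2+C\big(\|\bar W\|_1+\|\bar a\|_2+\|\bar\tau\|_2\big).
\]
We also have $\partial_t\bar a=-\bar W$. By \eqref{eq:garding} with $s=2$,
\[
\frac{d}{dt}\big(\|\bar W\|_1^2+\|\bar a\|_2^2\big)\lesssim\|\bar W\|_1^2+\|\bar a\|_2^2 .
\]
Gronwall's inequality gives $a=a'$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
Let $\xi_0\in\cS_i$ be a K\"ahler structure on $M^{2m}$, where $i\in\{1,2\}$, and put $k=2m+6$. There are $\varepsilon,\beta,C>0$ such that, whenever $\xi_{\mathrm{in}}\in\cS_i$ and $\|\xi_{\mathrm{in}}-\xi_0\|_{H^{k+1}}<\varepsilon$, the following hold.
\begin{enumerate}
\item The flow \eqref{eq:GF} has a unique smooth solution, defined for all $t\ge0$, and $\|\xi(t)-\xi_0\|_{H^k}\le C\|\xi_{\mathrm{in}}-\xi_0\|_{H^{k+1}}^\beta$.
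\item There is a K\"ahler structure $\xi_\infty\in\cS_i$ with $\|\xi(t)-\xi_\infty\|_{C^j}=O(t^{-\beta})$ for every $j$.
\item If $\xi_0$ is unobstructed in $\cS_i$, the convergence is exponential in every $C^j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider a smooth solution of \eqref{eq:flow} on an interval $[0,t_1]$ on which $\mathbf n(a)\le\delta$. We may assume that $\delta$ is so small that $E\le1$. If $W$ vanishes at some time, then $E=0$ at that time by \eqref{eq:loj}, and the solution is constant afterwards. So in the differential inequalities below we may assume $W\ne0$.

\emph{Step 1: the length in $L^2$.} We have $E'=-\langle GW,W\rangle_0$. By Theorem \ref{thm:loj},
\begin{equation}\label{eq:length}
\|W\|_0\lesssim-\frac{d}{dt}E^{\vartheta/2},\qquad E'\le-cE^{2-\vartheta},\qquad E\lesssim\|W\|_0 .
\end{equation}

\emph{Step 2: the length in $H^k$.} Put $y=\|W\|_{k-1}$. Use \eqref{eq:Wenergy} with $s=k$ and $\epsilon=0$, the last inequality in \eqref{eq:length}, and interpolation. After decreasing $c$ we get
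\[
(y^2)'+c\|W\|_k^2\lesssim\|W\|_0^2 .
\]
Since $\|W\|_0\le y\le\|W\|_k$, division by $y$ gives
\begin{equation}\label{eq:y}
2y'+c\|W\|_k\lesssim\|W\|_0 .
\end{equation}
Integrating and using \eqref{eq:length}, we find
\begin{equation}\label{eq:Hk}
y(t)+\int_0^t\|W\|_k\,dt'\lesssim y(0)+E(0)^{\vartheta/2}.
\end{equation}
Since $\partial_ta=-W$, it follows that $\mathbf n(a(t))\lesssim\|a_{\mathrm{in}}\|_{k+1}^\vartheta$, with a constant independent of $t_1$.

Choose $\varepsilon$ so small that this bound is at most $\delta_1$. Proposition \ref{prop:local} can then be applied at the times $0,1,2,\dots$, and it gives a solution for all $t\ge0$. Any other smooth solution with the same initial value satisfies $\mathbf n\le\delta$ for a short time after any moment at which it agrees with this one. So the two agree for as long as both exist. This proves (1).

\emph{Step 3: higher norms.} Fix $s>k$ and put $\phi=(1+\|a\|_s)\,y$. By \eqref{eq:Wenergy} and the bound $E\lesssim y$,
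\[
\big(\|W\|_{s-1}^2\big)'+c\|W\|_s^2\le C_s\phi^2 .
\]
By \eqref{eq:y} we have $y'\le Cy$. Since $y\le1$, this gives $\phi'\le\|W\|_s+C\phi$. Hence $z=(\|W\|_{s-1}^2+\phi^2)^{1/2}$ satisfies
\[
(z^2)'+\tfrac c2\|W\|_s^2\le C_s\phi^2 .
\]
We have $\phi\le z\le\|W\|_s+\phi$, and so $\|W\|_s^2/z\ge\|W\|_s-\phi$. Dividing by $z$ and using $\|a\|_s'\le\|W\|_s$, we obtain
\[
\big(2z+\tfrac c2\|a\|_s\big)'\le C_s\,y\,(1+\|a\|_s).
\]
By \eqref{eq:Hk}, $y$ is integrable on $[0,\infty)$. Gronwall's inequality shows that $\|a(t)\|_s$ is bounded on $[0,\infty)$.

\emph{Step 4: convergence.} By \eqref{eq:length}, $a(t)$ converges in $L^2$ to some $a_\infty$, with
\[
\|a(t)-a_\infty\|_0\lesssim E(t)^{\vartheta/2},\qquad E(t)\lesssim(1+t)^{-1}.
\]
By Step 3, $a_\infty$ is smooth. The inequality $\|h\|_s^2\le\|h\|_0\|h\|_{2s}$ gives convergence in every $H^s$ at the rate $t^{-\vartheta/4}$. The limit has zero energy, so it is K\"ahler. This proves (2) with $\beta=\vartheta/4$.

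In the unobstructed case $\vartheta=1$. Then $E$ decays exponentially by \eqref{eq:length}, and the same interpolation proves (3).
\end{proof}

\begin{remark}
By uniqueness, every diffeomorphism which preserves $\xi_{\mathrm{in}}$ also preserves $\xi(t)$ and $\xi_\infty$.
\end{remark}

\section{Consequences}\label{sec:cons}

Since Theorem \ref{thm:main} holds at every K\"ahler structure, a compactness argument removes the background from the statement.

\begin{corollary}\label{cor:small}
\begin{enumerate}
\item Given $m\ge2$ and positive numbers $A_0,A_1,\dots$, there is $\varepsilon>0$ with the following property. Suppose that a compact almost Hermitian manifold $(M^{2m},\xi)$ satisfies
\[
\operatorname{diam}\le A_0,\qquad \operatorname{inj}\ge A_0^{-1},\qquad |(\nabla^g)^j\mathrm{Rm}|+|(\nabla^g)^jT|\le A_j\quad(j\ge0),\qquad E(\xi)<\varepsilon .
\]
Then the solution of \textup{(GF$_1$)} starting at $\xi$ exists for all time and converges smoothly to a K\"ahler structure.
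\item For every $C^\infty$-compact subset $\mathcal K\subset\cS_2$ there is $\varepsilon>0$ with the following property. From any $\xi\in\mathcal K$ with $E(\xi)<\varepsilon$, the anti-complexified Ricci flow exists for all time and converges smoothly to a K\"ahler metric with K\"ahler form $\omega_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that there is a sequence of counterexamples with $E\to0$. In case (1), Cheeger--Gromov compactness gives a subsequence which converges smoothly after pulling back by diffeomorphisms. In case (2), a subsequence converges in $\mathcal K$. In both cases the limit has zero energy, so it is K\"ahler. Theorem \ref{thm:main} at the limit gives a contradiction.
\end{proof}

\noindent
We end with the question of Blair and Ianu\c{s}.

\begin{corollary}\label{cor:BI}
Every K\"ahler structure in $\cS_2$ has an $H^k$-neighbourhood in $\cS_2$ in which each structure with $J$-invariant Ricci tensor is K\"ahler. In particular, each Einstein metric in this neighbourhood is K\"ahler. Moreover, in any $C^\infty$-compact subset of $\cS_2$, the energies of the non-K\"ahler structures with $J$-invariant Ricci tensor have a positive lower bound.
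\end{corollary}

\begin{proof}
By \cite{BI}, the Ricci tensor is $J$-invariant exactly when $W=0$. Near a K\"ahler structure, Theorem \ref{thm:loj} then gives $E=0$. For the last statement, note that such a structure is a stationary point of (GF$_2$), and apply Corollary \ref{cor:small}(2).
\end{proof}

\begin{thebibliography}{FFLMS}

\bibitem[BP]{BP} I. Bauer and R. Pignatelli, \emph{Rigid but not infinitesimally rigid compact complex manifolds}, Duke Math. J. 170 (2021), 1757--1780.

\bibitem[BM]{BM} E. Bierstone and P. D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem[BI]{BI} D. E. Blair and S. Ianu\c{s}, \emph{Critical associated metrics on symplectic manifolds}, Contemp. Math. 51 (1986), 23--29.

\bibitem[DM]{DM} J. Davidov and O. Mu\v{s}karov, \emph{Twistor spaces with Hermitian Ricci tensor}, Proc. Amer. Math. Soc. 109 (1990), 1115--1120.

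\bibitem[Eb]{Eb} D. G. Ebin, \emph{The manifold of Riemannian metrics}, Proc. Sympos. Pure Math. 15 (1970), 11--40.

\bibitem[FFLMS]{FFLMS} D. Fadel, U. Fowdar, E. Loubeau, A. J. Moreno and H. N. S\'a Earp, \emph{Flows of geometric structures II}, arXiv:2607.23231.

\bibitem[FL]{FL} D. Fadel and E. Loubeau, \emph{Topology of isometric classes and flows of geometric structures}, arXiv:2606.12031.

\bibitem[Fe]{Fe} P. M. N. Feehan, \emph{Resolution of singularities and geometric proofs of the \L ojasiewicz inequalities}, Geom. Topol. 23 (2019), 3273--3313.

\bibitem[FPPZ]{FPPZ} T. Fei, D. H. Phong, S. Picard and X. Zhang, \emph{Stability of the Type IIA flow and its applications in symplectic geometry}, preprint (2021).

\bibitem[GH]{GH} A. Gray and L. M. Hervella, \emph{The sixteen classes of almost Hermitian manifolds and their linear invariants}, Ann. Mat. Pura Appl. 123 (1980), 35--58.

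\bibitem[Ha]{Ha} R. S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.

\bibitem[HL]{HL} W. He and B. Li, \emph{The harmonic heat flow of almost complex structures}, Trans. Amer. Math. Soc. 374 (2021), 6179--6199.

\bibitem[Ku]{Ku} M. Kuranishi, \emph{On the locally complete families of complex analytic structures}, Ann. of Math. 75 (1962), 536--577.

\bibitem[LW]{LW} H. V. L\^e and G. Wang, \emph{Anti-complexified Ricci flow on compact symplectic manifolds}, J. Reine Angew. Math. 530 (2001), 17--31.

\bibitem[Sch]{Sch} L. Schiemanowski, \emph{Stability of the spinor flow}, preprint (2017).

\bibitem[Si]{Si} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.

\bibitem[Sm]{Sm} D. J. Smith, \emph{Stability of the almost Hermitian curvature flow}, preprint (2013).

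\bibitem[ST]{ST} J. Streets and G. Tian, \emph{Hermitian curvature flow}, J. Eur. Math. Soc. 13 (2011), 601--634.

\bibitem[Ta]{Ta} M. E. Taylor, \emph{Partial differential equations III: Nonlinear equations}, 2nd ed., Springer, 2011.

\bibitem[Va]{Va} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006), 569--590.

\bibitem[WW]{WW} H. Wei\ss\ and F. Witt, \emph{A heat flow for special metrics}, Adv. Math. 231 (2012), 3288--3322.

\end{thebibliography}

\end{document}
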